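\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\begin{document}

\title{\bf A short proof of the Paouris--Werner theorem on $L_p$ centroid bodies
\footnote{Keywords: centroid bodies, cone measures, relative entropy, Laplace's method.
2020 Mathematics Subject Classification: 52A20, 53A15}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a symmetric convex body $K$ of class $C^2_+$, Paouris and Werner found the first two correction terms in the convergence $|Z_p^\circ(K)|\to|K^\circ|$, $p\to\infty$. The second one contains the relative entropy of the cone measures of $K$ and $K^\circ$. We give a short proof of their theorem that uses only calculus. The support function of $Z_p(K)$ is written exactly as an integral over a tangent hyperplane of $K$, and after rescaling this integral tends to a Gaussian one. The same formula also treats non-symmetric bodies and polytopes.
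\end{abstract}

\section{Introduction}

This note is concerned with the rate at which the $L_p$ centroid bodies of a convex body approach the body itself. These bodies go back to Lutwak and Zhang \cite{LZ}. If $K\subset\mathbb R^n$ is a convex body with $|K|=1$ and $p\gr1$, then $Z_p(K)$ is determined by
$$
h_{Z_p(K)}(u)=\left(\int_K|\langle y,u\rangle|^p\,dy\right)^{1/p}.
$$
For symmetric $K$ the bodies $Z_p(K)$ increase to $K$, so their polars $Z_p^\circ(K)$ decrease to $K^\circ$. The main result of Paouris and Werner in \cite{PW} describes the volumes. We give it here in condensed form, and in full in Section 2.

\vskip 3mm
\noindent
{\bf Theorem \ref{main}} \cite{PW}
{\em Suppose that $K\subset\mathbb R^n$ is a symmetric convex body of class $C^2_+$ with $|K|=1$. Then, as $p\to\infty$,
\begin{align*}
|Z_p^\circ(K)|={}&|K^\circ|+\frac{n(n+1)}{2}\,\frac{\log p}{p}\,|K^\circ|\\
&-\frac1{2p}\int_{S^{n-1}}h_K^{-n}\log\left(2^{n+1}\pi^{n-1}h_K^{n+1}f_K\right)d\sigma+o\left(\frac1p\right).
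\end{align*}}

Through the integral, the theorem ties the centroid bodies to the affine invariant $\Omega_K$ of \cite{PW} and to the relative entropy of cone measures (Corollary \ref{cor}). Other descriptions of these quantities were given by Jenkinson and Werner \cite{JW}, Stancu \cite{St} and Werner \cite{W}. The first correction term for polytopes was found by Paouris and Werner in \cite{PW2}.

The only earlier proof of Theorem \ref{main} that we know of is the original one. It studies the parallel section function $t\mapsto|K\cap(u^\perp+tu)|$. This function is shown to be $C^2$, and its $p$-th moment is localized by a concentration lemma of Klartag \cite{Kl}. Caps of $K$ are then compared with caps of balls, by means of the indicatrix of Dupin and of Blaschke's rolling theorem, and the resulting Beta functions are expanded. See Lemmas 4.3--4.8 and the Appendix of \cite{PW}.

None of these steps is needed if one integrates first along the rays from the origin, and labels each ray by the point where it meets the tangent hyperplane. If $x\in\partial K$ has outer normal $u$, this gives
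\begin{equation}\label{key}
h_{Z_p(K)}(u)^p=\frac{2\,h_K(u)^{p+1}}{n+p}\int_{u^\perp}\|x+z\|_K^{-(n+p)}\,dz .
\end{equation}
On the whole of $u^\perp$, the function $\|x+z\|_K^2-1$ lies between two fixed positive multiples of $\|z\|_2^2$. So there is nothing to localize. A single use of Taylor's formula gives both the asymptotics of (\ref{key}) and the uniform bounds that allow us to integrate over $u$.

The tools are classical. Identity (\ref{key}) is the familiar expression for $h_{Z_p(K)}$ in polar coordinates (cf.\ \cite{LZ}), moved from a hemisphere to a hyperplane by central projection, as is often done in integral geometry. Lemma \ref{hessian} is standard differential geometry (cf.\ \cite[Section 2.5]{Sch}), and Lemma \ref{gauss} is an instance of Laplace's method (see \cite[Chapter 4]{dB}). From \cite{PW} we keep the plan of taking the limit in each direction and then integrating over the sphere. Our contribution is the observation that (\ref{key}) reduces the theorem to these facts, all of which are proved below.

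Section 2 contains the complete proof. In Section 3 we note that it also covers non-symmetric bodies, as anticipated in \cite{PW}, and we deduce the polytope theorem of \cite{PW2} from (\ref{key}).

\vskip 3mm
\noindent
{\bf Further notation.} The symbols $\|\cdot\|_2$ and $|\cdot|$ stand for the Euclidean norm and for volume, and $t_+=\max\{t,0\}$. The surface area measures of $S^{n-1}$ and $\partial K$, not normalized, are $\sigma$ and $\mu_K$. All convex bodies contain the origin in their interior. Such a body $K$ has support function $h_K$, gauge $\|y\|_K=\inf\{t>0:y\in tK\}$ and polar body $K^\circ$. In polar coordinates,
\begin{equation}\label{polar}
|K^\circ|=\frac1n\int_{S^{n-1}}h_K^{-n}\,d\sigma .
\end{equation}
The class $C^2_+$ consists of the bodies whose boundary is $C^2$ and has positive Gauss curvature $\kappa$. For these, the Gauss map $N_K:\partial K\to S^{n-1}$ is a $C^1$ diffeomorphism with Jacobian $\kappa$, and the curvature function is given by $f_K(N_K(x))=1/\kappa(x)$. Constants, including those implied by $O(\cdot)$, may depend on $K$ but not on $p$ or $u$. We assume $n\gr2$. (For $n=1$, where $f_K=1$, the theorem can be read off from $|Z_p^\circ(K)|=4(p+1)^{1/p}$.) Statements of \cite{PW} are numbered as in the arXiv version of 2009.

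\section{The volume of $Z_p^\circ(K)$ for $K$ in $C^2_+$}

We prove Theorem 4.1 of \cite{PW}, which reads as follows.

\begin{theorem}\label{main}
Suppose that $K\subset\mathbb R^n$ is a symmetric convex body of class $C^2_+$ with $|K|=1$. Then
\begin{align*}
(i)\quad&\lim_{p\to\infty}\frac{p}{\log p}\left(|Z_p^\circ(K)|-|K^\circ|\right)=\frac{n(n+1)}2\,|K^\circ|,\\[2mm]
(ii)\quad&\lim_{p\to\infty}p\left(|Z_p^\circ(K)|-|K^\circ|-\frac{n(n+1)\log p}{2p}\,|Z_p^\circ(K)|\right)\\
&\quad=\lim_{p\to\infty}p\left(|Z_p^\circ(K)|-|K^\circ|-\frac{n(n+1)\log p}{2p}\,|K^\circ|\right)\\
&\quad=-\frac12\int_{S^{n-1}}h_K(u)^{-n}\log\left(2^{n+1}\pi^{n-1}h_K(u)^{n+1}f_K(u)\right)d\sigma(u)\\
&\quad=\frac12\int_{\partial K}\frac{\kappa(x)}{\langle x,N_K(x)\rangle^n}
\log\left(\frac{\kappa(x)}{2^{n+1}\pi^{n-1}\langle x,N_K(x)\rangle^{n+1}}\right)d\mu_K(x).
\end{align*}
\end{theorem}

We first recall from \cite{PW} how (ii) is read as a statement about entropy. The cone measures of $K^\circ$ and of $K$, carried to $S^{n-1}$ by radial projection and by $N_K$ respectively, are the probability measures
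$$
dP=\frac{h_K^{-n}}{n|K^\circ|}\,d\sigma,\qquad dQ=\frac{h_Kf_K}{n|K|}\,d\sigma .
$$
Their relative entropy is $D_{KL}(P\|Q)=\int\log\frac{dP}{dQ}\,dP$. Put $F=h_K^{n+1}f_K$. Lutwak's $L_p$-affine surface area \cite{Lu} and the invariant of Paouris and Werner are
$$
as_p(K)=n|K^\circ|\int F^{\frac n{n+p}}\,dP,\qquad
\Omega_K=\lim_{p\to\infty}\left(\frac{as_p(K)}{n|K^\circ|}\right)^{n+p}.
$$

\begin{corollary}\label{cor}
For $K$ as in Theorem \ref{main},
\begin{align*}
\lim_{p\to\infty}\frac{2p}n\left(\frac{|Z_p^\circ(K)|}{|K^\circ|}-1-\frac{n(n+1)\log p}{2p}\right)
&=-\log\left(2^{n+1}\pi^{n-1}\Omega_K^{1/n}\right)\\
&=D_{KL}(P\|Q)+\log\frac{|K^\circ|}{2^{n+1}\pi^{n-1}} .
\end{align*}
\end{corollary}

\begin{proof}
By (ii), the limit is $-\log(2^{n+1}\pi^{n-1})-\int\log F\,dP$. Since $\log F$ is bounded, $\int F^s\,dP=1+s\int\log F\,dP+O(s^2)$ as $s\to0$, and so $\log\Omega_K=n\int\log F\,dP$. The second equality follows from $dP/dQ=1/(|K^\circ|F)$.
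\end{proof}

\noindent
{\bf Remark.} The corresponding formulas in Corollary 4.2 of \cite{PW} differ from these in some signs and constant factors. The form above is the one that follows from the theorem.

\vskip 3mm
The proof of Theorem \ref{main} rests on three lemmas, none of which requires symmetry. From now on $u\in S^{n-1}$, $h=h_K(u)$, and $x$ is a point of $\partial K$ with $\langle x,u\rangle=h$. If $K$ is in $C^2_+$, this means that $N_K(x)=u$.

\begin{lemma}\label{rays}
For every convex body $K$ and every $p>0$,
$$
\int_K\langle y,u\rangle_+^p\,dy=\frac{h^{p+1}}{n+p}\int_{u^\perp}\|x+z\|_K^{-(n+p)}\,dz .
$$
\end{lemma}

\begin{proof}
Each $y$ with $\langle y,u\rangle>0$ can be written uniquely as $y=t(x+z)$ with $t>0$ and $z\in u^\perp$. In these coordinates $\langle y,u\rangle=th$ and $dy=h\,t^{n-1}\,dt\,dz$. Hence the left hand side equals
$$
h^{p+1}\int_{u^\perp}\int_0^{1/\|x+z\|_K}t^{n+p-1}\,dt\,dz ,
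$$
which is the right hand side.
\end{proof}

Now let $K$ be in $C^2_+$ and put $\varphi=\frac12\|\cdot\|_K^2$. The rays from the origin cross $\partial K$ transversally, so $\varphi$ is $C^2$ on $\mathbb R^n\setminus\{0\}$ by the implicit function theorem. Let $H$ be its Hessian.

\begin{lemma}\label{hessian}
Let $K$ be in $C^2_+$.

(i) We have $\nabla\varphi(x)=u/h$. The quadratic form $\langle H(x)z,z\rangle$ on $u^\perp$ is positive definite and has determinant $\kappa(x)/h^{n-1}$.

(ii) There are constants $a,b>0$ such that $a\|v\|_2^2\ls\langle H(y)v,v\rangle\ls b\|v\|_2^2$ for all $y\ne0$ and all $v\in\mathbb R^n$.
\end{lemma}

\begin{proof}
(i) The boundary of $K$ is the level set $\{\varphi=\frac12\}$, and on it $\langle\nabla\varphi(y),y\rangle=1$ by Euler's identity. Therefore
$$
\nabla\varphi(y)=\frac{N_K(y)}{\langle y,N_K(y)\rangle},\qquad y\in\partial K .
$$
Differentiate at $x$ in a tangent direction $z\in u^\perp$ and take the inner product with $z'\in u^\perp$. The derivative of the denominator contributes a multiple of $u$, which drops out. Thus
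$$
\langle H(x)z,z'\rangle=\frac1h\,\langle dN_K(x)z,z'\rangle .
$$
The eigenvalues of $dN_K(x)$ are the principal curvatures, which are positive and have product $\kappa(x)$.

(ii) As $\nabla\varphi$ is homogeneous of degree $1$, we have $H(x)x=\nabla\varphi(x)=u/h$. So, for $s\in\mathbb R$ and $z\in u^\perp$,
$$
\langle H(x)(sx+z),sx+z\rangle=s^2+\langle H(x)z,z\rangle .
$$
Hence $H$ is positive definite at every point of the compact set $\partial K$. It is also continuous and homogeneous of degree $0$, and (ii) follows.
\end{proof}

\begin{lemma}\label{gauss}
Let $K$ be in $C^2_+$. For $q\gr n$ and $u\in S^{n-1}$, the integrals
$$
I_q(u)=\int_{u^\perp}\Big\|x+\frac w{\sqrt q}\Big\|_K^{-q}\,dw
$$
lie between two positive constants, and $\displaystyle\lim_{q\to\infty}I_q(u)=\sqrt{(2\pi h)^{n-1}f_K(u)}$.
\end{lemma}

\begin{proof}
Fix $w\in u^\perp$. The segment from $x$ to $x+w/\sqrt q$ avoids the origin, and $\langle\nabla\varphi(x),w\rangle=0$. By Taylor's formula for $\varphi$, there is a point $\xi$ on this segment with
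$$
\Big\|x+\frac w{\sqrt q}\Big\|_K^{-q}=\Big(1+\frac{\langle H(\xi)w,w\rangle}q\Big)^{-q/2}.
$$
As $q\to\infty$ we have $\xi\to x$, so this expression tends to $e^{-\langle H(x)w,w\rangle/2}$. For $s\gr0$, the quantity $(1+s/q)^q$ increases with $q$ to $e^s$. Hence, by Lemma \ref{hessian} (ii),
$$
e^{-b\|w\|_2^2/2}\ls\Big\|x+\frac w{\sqrt q}\Big\|_K^{-q}\ls\Big(1+\frac{a\|w\|_2^2}n\Big)^{-n/2}.
$$
Since $\dim u^\perp=n-1$, both bounds have finite positive integrals, which depend neither on $q$ nor on $u$. This proves the first claim. By dominated convergence and Lemma \ref{hessian} (i),
\[
\lim_{q\to\infty}I_q(u)=\int_{u^\perp}e^{-\langle H(x)w,w\rangle/2}\,dw
=\sqrt{\frac{(2\pi)^{n-1}h^{n-1}}{\kappa(x)}} .\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{main}]
Let $p\gr1$ and $q=n+p$. By symmetry,
\begin{equation}\label{sym}
h_{Z_p(K)}(u)^p=2\int_K\langle y,u\rangle_+^p\,dy ,
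\end{equation}
so Lemma \ref{rays} gives (\ref{key}). After the substitution $z=w/\sqrt q$, it reads
$$
\left(\frac{h_{Z_p(K)}}{h_K}\right)^p=p^{-\frac{n+1}2}e^{g_p},
\qquad\text{where}\quad
g_p=\log\left(2h_K\Big(\frac pq\Big)^{\frac{n+1}2}I_q\right).
$$
By Lemma \ref{gauss}, the functions $g_p$ are uniformly bounded on $S^{n-1}$ and converge pointwise to
$$
g=\frac12\log\left(2^{n+1}\pi^{n-1}h_K^{n+1}f_K\right).
$$
Thus, uniformly on $S^{n-1}$ as $p\to\infty$,
\begin{align*}
\left(\frac{h_K}{h_{Z_p(K)}}\right)^n&=\exp\left(\frac{n(n+1)\log p}{2p}-\frac np\,g_p\right)\\
&=1+\frac{n(n+1)\log p}{2p}-\frac np\,g_p+O\left(\frac{\log^2p}{p^2}\right).
\end{align*}
We multiply by $h_K^{-n}/n$ and integrate. By (\ref{polar}),
$$
|Z_p^\circ(K)|=|K^\circ|+\frac{n(n+1)\log p}{2p}\,|K^\circ|-\frac1p\int_{S^{n-1}}h_K^{-n}g_p\,d\sigma+O\left(\frac{\log^2p}{p^2}\right).
$$
By bounded convergence, the integral tends to $\int h_K^{-n}g\,d\sigma$. This proves (i) and the second equality in (ii). The expressions under the two limits in (ii) differ by
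$$
\frac{n(n+1)}2\,\log p\,\left(|Z_p^\circ(K)|-|K^\circ|\right)=O\left(\frac{\log^2p}p\right),
$$
which gives the first equality. The third is the change of variables $u=N_K(x)$, under which $d\sigma=\kappa\,d\mu_K$, $h_K(u)=\langle x,N_K(x)\rangle$ and $f_K(u)=1/\kappa(x)$.
\end{proof}

\section{Applications}

Non-symmetric $L_p$ centroid bodies were introduced by Ludwig \cite{Lud}; see also Haberl and Schuster \cite{HS}. With the normalization of Gu\'edon and Milman \cite{GM}, define $Z_p^+(K)$ by
$$
h_{Z_p^+(K)}(u)^p=2\int_K\langle y,u\rangle_+^p\,dy .
$$
For symmetric $K$ this is $Z_p(K)$. Paouris and Werner expected their results to carry over to such bodies, and the proof above confirms this for Theorem \ref{main}.

\begin{proposition}
Let $K$ be a convex body of class $C^2_+$ with $|K|=1$ and with the origin in its interior. Then (i) and (ii) of Theorem \ref{main} hold with $Z_p^+(K)$ in place of $Z_p(K)$.
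\end{proposition}

\begin{proof}
Symmetry was used only for (\ref{sym}), which now holds by definition.
\end{proof}

At a vertex of a polytope, the gauge grows linearly along the supporting hyperplane. The right substitution in (\ref{key}) is then $z=w/q$, and we recover Theorem 1.1 of \cite{PW2}.

\begin{proposition}\cite{PW2}
If $K\subset\mathbb R^n$ is a symmetric polytope with $|K|=1$, then
$$
\lim_{p\to\infty}\frac p{\log p}\left(|Z_p^\circ(K)|-|K^\circ|\right)=n^2|K^\circ| .
$$
\end{proposition}

\begin{proof}
Let $p\gr2$ and $q=n+p$, and define $\lambda_p$ on $S^{n-1}$ by $(h_{Z_p(K)}/h_K)^p=p^{-\lambda_p}$. As $|K|=1$, we have $\lambda_p\gr0$. By (\ref{key}),
$$
p^{-\lambda_p(u)}=2h\,q^{-n}J_q(u),\qquad\text{where}\quad
J_q(u)=\int_{u^\perp}\Big\|x+\frac wq\Big\|_K^{-q}\,dw .
$$
By the triangle inequality, the integrand is at least $e^{-\|w\|_K}$. So $J_q(u)$ is bounded below by a positive constant, and the $\lambda_p$ are uniformly bounded.

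For almost every $u$, the hyperplane $x+u^\perp$ meets $K$ only at $x$. Fix such a $u$. Write $\|y\|_K=\max_i\langle y,v_i\rangle$, where the $v_i$ are the vertices of $K^\circ$, and put
$$
\psi(z)=\max\{\langle z,v_i\rangle:\langle x,v_i\rangle=1\}.
$$
Then $\|x+z\|_K\gr1+\psi(z)$, with equality for small $z$. Hence the continuous, positively homogeneous function $\psi$ is positive on $u^\perp\setminus\{0\}$, and
$$
J_q(u)\ls\int_{u^\perp}\Big(1+\frac{\psi(w)}n\Big)^{-n}dw<\infty .
$$
It follows that $\lambda_p(u)\to n$. Finally, $(h_K/h_{Z_p(K)})^n=\exp(n\lambda_p\frac{\log p}p)$, so (\ref{polar}) and bounded convergence give
\[
\frac p{\log p}\left(|Z_p^\circ(K)|-|K^\circ|\right)
=\int_{S^{n-1}}h_K^{-n}\lambda_p\,d\sigma+O\left(\frac{\log p}p\right)\longrightarrow n^2|K^\circ| .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{dB} {\sc N. G. de Bruijn}, {\em Asymptotic Methods in Analysis}, North-Holland, Amsterdam, 1958.

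\bibitem{GM} {\sc O. Gu\'edon and E. Milman}, {\em Interpolating thin-shell and sharp large-deviation estimates for isotropic log-concave measures}, Geom. Funct. Anal. {\bf 21} (2011), 1043--1068.

\bibitem{HS} {\sc C. Haberl and F. Schuster}, {\em General $L_p$ affine isoperimetric inequalities}, J. Differential Geom. {\bf 83} (2009), 1--26.

\bibitem{JW} {\sc J. Jenkinson and E. M. Werner}, {\em Relative entropies for convex bodies}, Trans. Amer. Math. Soc. {\bf 366} (2014), 2889--2906.

\bibitem{Kl} {\sc B. Klartag}, {\em A central limit theorem for convex sets}, Invent. Math. {\bf 168} (2007), 91--131.

\bibitem{Lud} {\sc M. Ludwig}, {\em Minkowski valuations}, Trans. Amer. Math. Soc. {\bf 357} (2005), 4191--4213.

\bibitem{Lu} {\sc E. Lutwak}, {\em The Brunn--Minkowski--Firey theory II: Affine and geominimal surface areas}, Adv. Math. {\bf 118} (1996), 244--294.

\bibitem{LZ} {\sc E. Lutwak and G. Zhang}, {\em Blaschke--Santal\'o inequalities}, J. Differential Geom. {\bf 47} (1997), 1--16.

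\bibitem{PW} {\sc G. Paouris and E. M. Werner}, {\em Relative entropy of cone measures and $L_p$ centroid bodies}, Proc. London Math. Soc. (3) {\bf 104} (2012), 253--286; arXiv:0909.4361.

\bibitem{PW2} {\sc G. Paouris and E. M. Werner}, {\em On the approximation of a polytope by its dual $L_p$-centroid bodies}, Indiana Univ. Math. J. {\bf 62} (2013), 235--248; arXiv:1107.3683.

\bibitem{Sch} {\sc R. Schneider}, {\em Convex Bodies: The Brunn--Minkowski Theory}, Cambridge University Press, Cambridge, 1993.

\bibitem{St} {\sc A. Stancu}, {\em Some affine invariants revisited}, arXiv:1208.0783.

\bibitem{W} {\sc E. M. Werner}, {\em R\'enyi divergence and $L_p$-affine surface area for convex bodies}, Adv. Math. {\bf 230} (2012), 1040--1059.

\end{thebibliography}

\end{document}
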